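\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\Sp}{\mathbf S}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lne}{lne}

\title[A link criterion in all degrees]{A link criterion for Lipschitz connectivity in all degrees, and the optimal LNE constant of a definable germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Mendes--Sampaio and Nguyen, Lipschitz normal embedding (LNE) of a definable germ can be read off from its links. We show that this is the case $k=0$ of a criterion for Lipschitz $k$-connectedness, valid for every $k$ and in every o-minimal structure. The function defining the links need not be definable; it may be any norm. For $n\ge3$ we also determine exactly which continuous definable functions on $(\R^n,0)$ can be used. Finally, we compute the optimal LNE constant $C$ of a germ from its Euclidean links. If the links are connected, their LNE constant lies between $C$ and $\pi n2^{n-1}C^n$, and the exponent $n$ is optimal for $n\geq 3$.
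\end{abstract}

\maketitle

\section{Introduction}

For $Y\subset\R^n$, the \emph{inner distance} $d_Y(p,q)\in[0,\infty]$ is the infimum of the lengths of paths from $p$ to $q$ in $Y$. Let $\lne(Y)$ be the least $C\in[1,\infty]$ such that $d_Y(p,q)\le C\|p-q\|$ for all $p\neq q$ in $Y$. Following Birbrair and Mostowski \cite{BM}, $Y$ is called \emph{Lipschitz normally embedded} (\emph{LNE}) if $\lne(Y)<\infty$. A germ $(X,0)$ is LNE if $X\cap U$ is LNE for some neighbourhood $U$ of $0$. In this paper $(X,0)$ is always definable in a fixed o-minimal structure on the real field, and $0$ is a non-isolated point of $X$. We do not assume that $X$ is closed.

The \emph{$r$-link} of $X$ associated to a function $\rho$ is $L_{\rho,r}(X):=X\cap\rho^{-1}(r)$. For the Euclidean norm we write $L_r$. The germ is \emph{LLNE with respect to $\rho$} if $\lne(L_{\rho,r}(X))$ stays bounded as $r\to0$. A \emph{radius function} is a Lipschitz germ $\rho$ with $\rho(x)\sim\|x\|$. The following criterion was found by Mendes and Sampaio \cite{MS} for closed subanalytic germs and subanalytic norms. In this generality it is due to Nguyen.

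\begin{thm}[\cite{N}, Theorem 1.4]\label{thm_N}
Let $\rho$ be a definable radius function on $(X,0)$, and let $X_i$ be the connected components of $(X\setminus\{0\},0)$. Then $(X,0)$ is LNE if and only if each $X_i$ is LLNE with respect to $\rho$ and $\dist(L_{\rho,r}(X_i),L_{\rho,r}(X_j))\gtrsim r$ for $i\ne j$.
\end{thm}

The strongest later result known to us is Sampaio's comparison of the two inner metrics. It has a counterpart at infinity; see also \cite{CGM}.

\begin{thm}[\cite{S}, Theorem 2.2]\label{thm_S}
If $\rho$ is a definable radius function and the link of $(X,0)$ is connected, there is $K$ such that $d_{L_{\rho,r}(X)}\le Kd_X$ on $L_{\rho,r}(X)$ for all small $r$.
\end{thm}

These theorems deal only with paths, they require $\rho$ to be definable, and their constants are not explicit. We improve them in all three respects. The LNE property is the first of a well-known sequence of extension properties (see \cite{LS}). Write $Q^m:=[0,1]^m$.

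\begin{defn}
Let $Y\subset\R^n$, $k\ge0$, $C\geq1$ and $s\in(0,\infty]$.

(1) $Y$ is \emph{Lipschitz $k$-connected with constant $C$ up to scale $s$} if, for $1\le m\le k+1$ and $\lambda\le s$, every $\lambda$-Lipschitz map $\partial Q^m\to Y$ has a $C\lambda$-Lipschitz extension $Q^m\to Y$.

(2) $Y$ is \emph{linearly $k$-connected with constant $C$ up to scale $s$} if, for $1\le m\le k+1$, every continuous map $f:\partial Q^m\to Y$ with $\diam f\le s$ has a continuous extension $F:Q^m\to Y$ with $\diam F\le C\diam f$.

Distances here are Euclidean, and $\diam f$ is the diameter of the image. The scale is omitted when $s=\infty$. A germ $(X,0)$ has one of these properties if $X\cap U$ has it, with $s=\infty$, for some neighbourhood $U$ of $0$.
\end{defn}

Thus Lipschitz $0$-connected means LNE. We call a germ $\rho:(\R^n,0)\to(\R,0)$ \emph{admissible} if, for some $\kappa\ge1$, it is $\kappa$-Lipschitz and
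\[
\rho(tu)-\rho(su)\ge (t-s)/\kappa\qquad\text{for }\|u\|=1\text{ and }0\le s\le t\le t_0,
\]
where $t_0>0$. No definability is required. Every norm is admissible, and every definable radius function on $(X,0)$ is the restriction of an admissible function (Lemma \ref{lem_radius}).

\begin{thm}[Main Theorem]\label{thm_main}
Let $(X,0)$ be a definable germ in $\R^n$, let $\rho$ be admissible and let $k\ge0$. The following statements are equivalent.

(i) $(X,0)$ is Lipschitz $k$-connected.

(ii) $(X,0)$ is linearly $k$-connected.

(iii) There is $C$ such that, for all small $r$, the link $L_{\rho,r}(X)$ is Lipschitz $k$-connected with constant $C$ up to scale $r/C$.

(iv) There is $C$ such that, for all small $r$, the link $L_{\rho,r}(X)$ is linearly $k$-connected with constant $C$ up to scale $r/C$.
\end{thm}

For $k=0$ and definable $\rho$, the equivalence of (i) and (iii) is Theorem \ref{thm_N}. Different values of $k$ give different conditions (Remark \ref{rem_main}). The case $k=n-1$ yields:

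\begin{cor}\label{cor_retract}
Let $X$ be closed and $\rho$ admissible. Then $X\cap U$ is a Lipschitz retract of $\R^n$ for some neighbourhood $U$ of $0$ if and only if there is $C$ such that, for all small $r$, $L_{\rho,r}(X)$ is a $C$-Lipschitz retract of its $r/C$-neighbourhood in $\R^n$.
\end{cor}

The proofs in \cite{MS,N,S} cut a path into boundedly many pieces and move the break points to the link. This does not apply to cubes of higher dimension. Nor can one use a Lipschitz retraction onto the link: in the horn $\{(t,y)\in\R_{>0}\times\R^2:\|y\|=e^{-1/t}\}$, a retraction of $\{r/2\le t\le r\}$ onto $\{t=r\}$ has Lipschitz constant at least $e^{1/r}$. We move fillings by a merely continuous flow, and then recover the Lipschitz bound by a finiteness argument.

Nguyen gave an example of a non-Lipschitz $\rho$ for which Theorem \ref{thm_N} fails (\cite{N}, Remark 2.9). In fact both implications fail for \emph{every} definable $\rho$ whose level sets are not those of a radius function.

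\begin{thm}\label{thm_converse}
Let $n\ge3$ and let $\rho:(\R^n,0)\to\R_{\ge0}$ be continuous and definable, with $\rho^{-1}(0)=\{0\}$. Suppose that $\psi\circ\rho$ is not a radius function for any definable homeomorphism germ $\psi$ of $(\R_{\ge0},0)$. Then there are closed definable surface germs $X,X'$ with connected links such that:

(1) $(X,0)$ is Lipschitz $k$-connected for every $k$, but it is not LLNE with respect to $\rho$, and it satisfies (iii) for no $k$;

(2) $(X',0)$ is not LNE, but the links $L_{\rho,r}(X')$ are bi-Lipschitz homeomorphic to segments, with constants independent of $r$.
\end{thm}

We turn to the constants, for $k=0$ and the Euclidean norm. Put
\[
\lne(X,0):=\limsup_{p,q\to0,\ p\ne q}\frac{d_X(p,q)}{\|p-q\|},\qquad \chi(\theta):=2\sin\frac{\min\{\theta,\pi\}}2\quad(0\le\theta\le\infty).
\]
For $p,q\in L_r$ let $c_r(p,q):=r\chi(d_{L_r}(p,q)/r)$. This is the inner distance from $p$ to $q$ in the straight cone over $L_r$ (\cite{BBI}, Section 3.6).

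\begin{thm}[Cone formula]\label{thm_cone}
Let $(X,0)$ be any definable germ. For every $\eps>0$ and all small $r$,
\begin{equation}\label{eq_cone}
(1-\eps)c_r(p,q)\le d_X(p,q)\le(1+\eps)c_r(p,q)\qquad\text{for all }p,q\in L_r .
\end{equation}
Moreover, with the supremum read as $1$ if $L_r$ is a point,
\begin{equation}\label{eq_lne}
\lne(X,0)=\limsup_{r\to0}\mu(r),\qquad\text{where }\ \mu(r):=\sup_{p\ne q\in L_r}\frac{c_r(p,q)}{\|p-q\|}.
\end{equation}
\end{thm}

Bernig and Lytchak \cite{BL} proved that the rescaled inner metrics of a closed subanalytic germ converge to a metric cone. Such convergence controls distances up to an additive error $o(r)$. The error in \eqref{eq_cone} is multiplicative, so the formula also describes pairs at distance much smaller than $r$. Optimal LNE constants of complex algebraic sets are studied in \cite{FS}.

In Section \ref{sec_app} we deduce the best constant $K$ in Theorem \ref{thm_S} for the Euclidean norm. We also obtain a form of the link criterion whose constants depend only on $n$.

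\begin{thm}\label{thm_bounds}
Suppose that the link of $(X,0)\subset(\R^n,0)$ is connected. Let $C:=\lne(X,0)$ and $\Lambda:=\limsup_{r\to0}\lne(L_r)$. Then
\[
C\le\Lambda\le \pi n2^{n-1}C^n .
\]
The first inequality is an equality if the tangent cone of $X$ is a half-line. For each $n\ge3$ there are $a_n>0$ and semialgebraic surface germs with $C$ finite and arbitrarily large and $\Lambda\ge a_nC^n$.
\end{thm}

We use the basic results of o-minimal geometry \cite{D} freely. We write $\B^n_r$ and $\Sp^{n-1}_r$ for the closed ball and the sphere of radius $r$ about $0$, and $\Delta^m$ for the standard simplex. The notation $f\lesssim g$ means $f=O(g)$, and $f\sim g$ means $f\lesssim g\lesssim f$. For $x\ne0$ put $\hat x:=x/\|x\|$, so that
\begin{equation}\label{eq_polar}
\|x-y\|^2=(\|x\|-\|y\|)^2+\|x\|\|y\|\,\|\hat x-\hat y\|^2 .
\end{equation}

\section{Proof of the main theorem}

The proof has three steps. First, an almost radial flow gives the equivalence of (ii) and (iv) (Lemma \ref{lem_linear}). Next we cover each link by a bounded number of closed, Lipschitz connected pieces, so that every point lies in a smallest piece (Lemma \ref{lem_cover}). Finally, we show that for a set with such a cover, linear connectivity implies Lipschitz connectivity (Lemma \ref{lem_key}). In this last step a continuous filling serves only to show that a certain combinatorial problem has a solution, and there are only finitely many such problems.

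We begin with cells. The only \emph{standard Lipschitz cell} in $\R^0$ is the point. A bounded set $W\subset\R^n$ is a standard Lipschitz cell with constant $M$ if it is a graph $\{x_n=\xi_1\}$ or a band $\{\xi_1<x_n<\xi_2\}$ over such a cell $B\subset\R^{n-1}$. Here the $\xi_j$ are definable $C^1$ functions on $B$ with gradients bounded by $M$. For a band $\xi_1<\xi_2$, and for a graph we put $\xi_2:=\xi_1$.

\begin{thm}[Kurdyka--Parusi\'nski \cite{KP}, Proposition 1.4]\label{thm_KP}
Let $Y_a$ be a definable family of bounded subsets of $\R^n$, and let $Z^j_a$ be finitely many definable families. There are finitely many definable families $W^i_a$ which, for every $a$, partition $Y_a$ compatibly with the $Z^j_a$. For each $i$ there are orthonormal coordinates in which the non-empty sets $W^i_a$ are standard Lipschitz cells with a constant depending only on $n$.
\end{thm}

Compatible means that each cell is contained in or disjoint from each $Z^j_a$. We call families such as $W^i_a$ \emph{cell families}. The cells are uniformly LNE \cite{KP}. Hence the functions $\xi_j$ are uniformly Lipschitz and extend to $\overline B$.

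To a cell $W\subset\B^n_1$ we attach a map $H_W:\R^n\times[0,1]\to\overline W$, by induction on $n$. For $y=(y',y_n)$, put $z:=H_B(y',s)$ and
\[
H_W(y,s):=\Big(z,\ (1-s)\max\{\xi_1(z),\min\{y_n,\xi_2(z)\}\}+s\,\frac{\xi_1(z)+\xi_2(z)}2\Big).
\]
Its Lipschitz constant is bounded in terms of $n$, and
\begin{equation}\label{eq_H}
H_W(y,0)=y\ \text{ for }y\in\overline W,\qquad H_W(y,s)\in W\ \text{ for all }y\text{ and all }s>0.
\end{equation}
For a cell family, these maps form a definable family.

\begin{lem}\label{lem_cells}
Let $Y_a$ be a definable family of bounded sets. There are finitely many cell families $W^i_a\subset Y_a$ such that every $y\in Y_a$ lies in a cell $W^i_a$ with the following property: if $y\in\overline{W^j_a}$, then $W^i_a\subset\overline{W^j_a}$.
\end{lem}

\begin{proof}
We use induction on $d:=\max_a\dim Y_a$, requiring in addition that the cells be compatible with finitely many given families. We omit $a$. Partition $Y$ by Theorem \ref{thm_KP}, and call the $d$-dimensional cells \emph{top cells}. Let $Y'$ be the closure in $Y$ of the union of the other cells and of the sets $Y\cap\overline W\setminus W$, for $W$ a top cell. Then $\dim Y'<d$. Apply the induction hypothesis to $Y'$, adding the closures of the top cells to the given families. Take the resulting cells together with the top cells.

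If $y\in Y\setminus Y'$, the only one of these cells whose closure contains $y$ is the top cell containing $y$. If $y\in Y'$, the cell provided for $y$ by the induction works, because it is compatible with the closures of the top cells.
\end{proof}

A bounded definable curve $u$ on $(0,t_0)$ is $C^1$ near $0$ and satisfies $tu'(t)\to0$. Indeed, each coordinate of $tu'(t)$ has a limit in $[-\infty,\infty]$, and $1/t$ is not integrable. In particular,
\begin{equation}\label{eq_arc}
\gamma'(t)-\hat\gamma(t)\to0\quad\text{for every definable curve $\gamma$ with }\|\gamma(t)\|=t .
\end{equation}

\begin{lem}\label{lem_slow}
Let $g_t:D\to\R^n$, $0<t<t_0$, be a uniformly bounded definable family of $K$-Lipschitz maps on a bounded set $D$. For every $\eta>0$ there is $r_0>0$ such that $\|g_t(y)-g_s(y)\|\le\eta|\log(t/s)|$ for all $y\in D$ and $s,t\in(0,r_0)$.
\end{lem}

\begin{proof}
It suffices to show that, for all small $t$ and all $y$,
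\[
\limsup_{s\to t}\frac{\|g_s(y)-g_t(y)\|}{|s-t|}\le\frac\eta t .
\]
Otherwise Definable Choice gives a curve $y(t)$ violating this for all small $t$. Put $u(t):=g_t(y(t))$. Then $\|g_s(y(t))-g_t(y(t))\|\le K\|y(s)-y(t)\|+\|u(s)-u(t)\|$. So the upper limit is at most $K\|y'(t)\|+\|u'(t)\|=o(1/t)$, a contradiction.
\end{proof}

\begin{lem}\label{lem_radius}
A definable radius function $\rho$ on $(X,0)$ extends to an admissible function.
\end{lem}

\begin{proof}
Choose $K\geq1$ so that $\rho$ is $K$-Lipschitz and $\rho(x)\ge\|x\|/K$. The formula
\[
x\mapsto\max\Big\{\|x\|/K,\ \inf_{y\in X}\big(\rho(y)+K\|x-y\|\big)\Big\}
\]
gives a definable extension with the same properties, which we still call $\rho$. Apply Lemma \ref{lem_slow} to $g_t(u):=\rho(tu)/t$ on the unit sphere, with $\eta=1/(2K)$. Since $s\log(t/s)\le t-s$, we get, for small $0<s\le t$,
\[
\rho(tu)-\rho(su)=(t-s)g_t(u)+s(g_t(u)-g_s(u))\ge(t-s)/(2K).\qedhere
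\]
\end{proof}

The next lemma is a variant of Lemma 2.5 of \cite{N}, which in turn rests on \cite{NV}.

\begin{lem}\label{lem_flow}
Let finitely many definable subsets of $\R^n$ and $\eta\in(0,1]$ be given. There are $r_0>0$ and a continuous map $(x,t)\mapsto\Phi_t(x)\in\Sp^{n-1}_t$, defined for $\|x\|,t\in(0,r_0)$, such that $\Phi_{\|x\|}(x)=x$, $\Phi_t\circ\Phi_s=\Phi_t$, and each $\Phi_t$ preserves the given sets. The trajectories $t\mapsto\Phi_t(x)$ have speed at most $1+\eta$, and
\begin{equation}\label{eq_flow}
\|\Phi_t(x)/t-\Phi_s(x)/s\|\le\eta|\log(t/s)| .
\end{equation}
\end{lem}

\begin{proof}
By \cite{L}, $\R^n\setminus\{0\}$ has a definable Verdier stratification compatible with the given sets. We use two standard facts about such stratifications (\cite{V}, Section 4). A smooth vector field lifts to a rugose stratified vector field through any smooth map which is submersive on the strata. A rugose stratified vector field is continuous and has a continuous local flow preserving the strata.

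Let $T_x$ be the tangent space at $x$ to its stratum. By \eqref{eq_arc} and Curve Selection, $\dist(\hat x,T_x)\to0$ as $x\to0$. So for $0<\|x\|<r_0$ there is $v\in T_x$ with $\|v-\hat x\|<\eta/4$. Near $x$, the orthogonal projection onto $T_x$ is submersive on the strata, and a lift of the constant field $v$ takes the value $v$ at $x$. Gluing these lifts by a partition of unity gives a rugose stratified field $w$ on the punctured ball with $\|w(x)-\hat x\|<\eta/4$.

The field $w/\langle w,\hat x\rangle$ is rugose, differs from $\hat x$ by at most $\eta$, and increases the norm at unit rate. Since closed shells are compact, the trajectory through $x$ meets every sphere $\Sp^{n-1}_t$ with $0<t<r_0$. Call the meeting point $\Phi_t(x)$. The derivative of $\Phi_t(x)/t$ has norm at most $\eta/t$, which gives \eqref{eq_flow}.
\end{proof}

For the rest of this section we fix $k$ and an admissible $\rho$ with constant $\kappa$. Suppose that $u(t)$ is a curve of unit vectors with $\|u(t)-u(s)\|\le|\log(t/s)|/(2\kappa^2)$. Comparing both $tu(t)$ and $su(s)$ with $su(t)$, we obtain, for small $0<s\le t$,
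\begin{equation}\label{eq_mono}
\|tu(t)-su(s)\|\le2(t-s),\qquad\rho(tu(t))-\rho(su(s))\ge\frac{t-s}{2\kappa}.
\end{equation}

\begin{lem}\label{lem_linear}
In Theorem \ref{thm_main}, (ii) implies (iv), and (iv) implies that $X\cap\{\rho\le r\}$ is linearly $k$-connected for all small $r$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_flow} to $X$ with $\eta=1/(2\kappa^2)$. By \eqref{eq_mono}, near $0$ the trajectories can be parametrized by $\rho$. Let $\Psi_r(x)$ be the point of the trajectory through $x\neq0$ at which $\rho=r$, and put $\Psi_0:=0$. Then $\Psi$ is continuous, and it is $4\kappa$-Lipschitz in $r$.

Assume (ii) with constant $C$. Let $f:\partial Q^m\to L_{\rho,r}(X)$ have diameter $D\le r/(2\kappa C)$. Extend it to $F:Q^m\to X$ with diameter at most $CD$. Then $|\rho\circ F-r|\le\kappa CD\le r/2$. So $\Psi_r\circ F$ is an extension of $f$ into the link, of diameter at most $(1+8\kappa^2)CD$.

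Assume (iv) with constant $C$, and put $K:=(1+8\kappa^2)C$. Let $f:\partial Q^m\to X\cap\{\rho\le r\}$ have diameter $D>0$, and let $t:=\max\rho\circ f$. If $t\le KD$, contract $f$ to $0$ by the homotopy $\Psi_{s\rho(f)}(f)$, $0\le s\le1$. Its image has diameter at most $2\kappa t\le2\kappa KD$.

If $t>KD$, then $\rho\circ f\ge t-\kappa D>0$. Deform $f$ along the trajectories to $\Psi_t\circ f$. Each point moves by at most $4\kappa^2D$, so the new map has diameter at most $(1+8\kappa^2)D\le t/C$. It therefore has an extension into $L_{\rho,t}(X)$ of diameter at most $KD$. In both cases we obtain an extension of $f$ into $X\cap\{\rho\le t\}$ of diameter $O(D)$.
\end{proof}

A \emph{system of simplices in $Y$ with constant $K$ up to scale $s$} assigns a $KD$-Lipschitz map $\sigma_{y_0\dots y_m}:\Delta^m\to Y$ to each tuple $(y_0,\dots,y_m)\in Y^{m+1}$ with $m\le k+1$ and diameter $D\le s$. We require that $\sigma_y=y$, and that the $i$-th face of $\sigma_{y_0\dots y_m}$ be the map assigned to the tuple with $y_i$ omitted. The following is the classical Whitney construction (compare \cite{LS}).

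\begin{lem}\label{lem_simplices}
(a) If $Y$ is Lipschitz $k$-connected with constant $C$ up to scale $s$, it has a system of simplices with a constant $K=K(k,C)$ up to scale $s/K$.

(b) If $Y$ has a system of simplices with constant $K$ up to scale $s$, it is both Lipschitz and linearly $k$-connected with a constant $C=C(k,K)$ up to scale $s/C$.
\end{lem}

\begin{proof}
For (a), extend from $\partial\Delta^m$ to $\Delta^m$ by induction on $m$, using a bi-Lipschitz homeomorphism between $\Delta^m$ and $Q^m$.

For (b), subdivide the Whitney cubes of the interior of $Q^m$. This gives a locally finite triangulation whose simplices $\tau$ have finitely many similarity types and satisfy $\diam\tau\sim\dist(\tau,\partial Q^m)$. Order its vertices, and for each vertex $v$ choose a nearest point $v^*\in\partial Q^m$. Let $f:\partial Q^m\to Y$ be continuous with $\diam f\le s$. On a simplex $\tau$ with vertices $v_0<\dots<v_j$, define $F$ to be $\sigma_{f(v_0^*)\dots f(v_j^*)}$ in barycentric coordinates.

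The points $v_i^*$ are within $O(\diam\tau)$ of $\tau$. Hence $F$ extends $f$ continuously, and $\diam F\lesssim\diam f$. If $f$ is $\lambda$-Lipschitz, then $F$ is $O(\lambda)$-Lipschitz on every simplex, and therefore on $Q^m$.
\end{proof}

\begin{defn}
An \emph{$(N,M)$-cover} of $Y$ is a cover $\A$ by at most $N$ relatively closed subsets, each Lipschitz $k$-connected with constant $M$, with the following property: among the members containing a given point $y$ there is a smallest one, denoted by $A(y)$.
\end{defn}

\begin{lem}\label{lem_cover}
(a) Every bounded definable set $Y$ has an $(N,M)$-cover for some $N,M$.

(b) There are $N,M$ such that $L_{\rho,r}(X)$ has an $(N,M)$-cover for all small $r$.
\end{lem}

\begin{proof}
(a) We may assume $Y\subset\B^n_1$. Take the sets $\overline W\cap Y$, with $W$ as in Lemma \ref{lem_cells}. Let $f:\partial Q^m\to\overline W\cap Y$ be $\lambda$-Lipschitz, $\lambda>0$. By Kirszbraun's theorem it has a $\lambda$-Lipschitz extension $g:Q^m\to\R^n$. By \eqref{eq_H}, the map $x\mapsto H_W(g(x),\min\{1,\lambda\dist(x,\partial Q^m)\})$ is an $O(\lambda)$-Lipschitz extension of $f$ into $\overline W\cap Y$.

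(b) Apply Lemma \ref{lem_cells} to the family $Y_t:=t^{-1}L_t$ of subsets of the unit sphere. For small $t$, neither the emptiness of the cells $W^i_t$ nor the inclusions between the sets $\overline{W^i_t}\cap Y_t$ depend on $t$. Discard the empty cells. Working near $0$, put
\[
A^i:=\big\{x\in X\setminus\{0\}:\hat x\in\overline{W^i_{\|x\|}}\big\}.
\]
Every point of $X\setminus\{0\}$ lies in a smallest $A^i$. We show that the sets $A^i\cap\rho^{-1}(r)$ form the required cover.

Fix $i$, and let $H_t$ be the restriction of $H_{W^i_t}$ to $\B^n_1\times[0,1]$. These maps take values in the unit sphere and have a common Lipschitz constant $K$. Apply Lemma \ref{lem_slow} to them with $\eta=1/(2\kappa^2)$. It shows first that $H_t(z)$ is jointly continuous. So $A^i$, which is given by the equation $H_{\|x\|}(\hat x,0)=\hat x$, is closed in $X\setminus\{0\}$.

It also shows that \eqref{eq_mono} holds for $u(t)=H_t(z)$. Hence, for small $r$, the equation $\rho(tH_t(z))=r$ has a unique small solution $t(z)$, and
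\[
t(z)\le\kappa r,\qquad |t(z)-t(z')|\le2\kappa^3Kr\|z-z'\| .
\]
Thus $P(z):=t(z)H_{t(z)}(z)$ is $O(r)$-Lipschitz. By \eqref{eq_H}, $P(y,s)\in A^i\cap\rho^{-1}(r)$ for $s>0$, and $P(\hat x,0)=x$ for $x\in A^i\cap\rho^{-1}(r)$.

Let $f:\partial Q^m\to A^i\cap\rho^{-1}(r)$ be $\lambda$-Lipschitz, $\lambda>0$. By \eqref{eq_polar}, $\hat f$ is $\kappa\lambda/r$-Lipschitz. Extend it to $g:Q^m\to\B^n_1$ with the same constant. Then
\[
x\mapsto P\big(g(x),\min\{1,\lambda\dist(x,\partial Q^m)/r\}\big)
\]
is an $M\lambda$-Lipschitz extension of $f$ into $A^i\cap\rho^{-1}(r)$, with $M$ independent of $r$.
\end{proof}

Let $\A$ be an $(N,M)$-cover of $Y$. A \emph{pattern} on a compact polyhedron is a linear triangulation $T$ together with a map $\alpha:T\to\A$ such that $\alpha(\tau')\subset\alpha(\tau)$ whenever $\tau'$ is a face of $\tau$. The pattern \emph{carries} a map $f$ if $f(\tau)\subset\alpha(\tau)$ for every closed simplex $\tau$. The next lemma is close to McCord's comparison of finite spaces with simplicial complexes \cite{Mc}.

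\begin{lem}\label{lem_pattern}
Let $G:\Delta^m\to Y$ be continuous, and let $(T,\alpha)$ be a pattern on $\partial\Delta^m$ carrying $G|_{\partial\Delta^m}$. Then $(T,\alpha)$ extends to a pattern on $\Delta^m$ all of whose values meet $G(\Delta^m)$.
\end{lem}

\begin{proof}
Number the distinct members of $\A$ so that $A_j\subset A_i$ implies $j\le i$. The set $U_i:=\{x:A_i\subset A(G(x))\}$ is open in $\Delta^m$, because its complement is the union of the sets $G^{-1}(A_j)$ with $A_i\not\subset A_j$. We choose inductively an open neighbourhood $V_i$ of the compact set
\[
E_i:=G^{-1}(A_i)\setminus\bigcup_{j<i}V_j,
\]
empty if $E_i$ is empty, such that
\[
\overline{V_i}\subset U_i,\qquad V_i\cap V_j=\emptyset\ \text{ if }j<i\text{ and }A_j\not\subset A_i .
\]
This is possible. For $j<i$ we have $G^{-1}(A_j)\subset V_1\cup\dots\cup V_j$, so $A(G(x))=A_i$ on $E_i$. Thus $E_i\subset U_i$, and $E_i$ misses $U_j\supset\overline{V_j}$ if $A_j\not\subset A_i$.

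The $V_i$ cover $\Delta^m$. Take a triangulation $T'$ of $\Delta^m$, subdividing $T$ on the boundary, so fine that the closed star of each vertex $v$ lies in some $V_{i(v)}$. For the vertices $v$ of a simplex $\tau'$, the sets $A_{i(v)}$ are totally ordered by inclusion. Let $\alpha'(\tau')$ be the largest. Then $(T',\alpha')$ is a pattern whose values meet $G(\Delta^m)$. Moreover, $\alpha'(\tau')\subset A(G(x))$ for $x\in\tau'$. Therefore
\begin{equation}\label{eq_pattern}
\alpha'(\tau')\subset\alpha(\tau)\qquad\text{whenever }\tau'\subset\tau\in T .
\end{equation}

Move $(T',\alpha')$ to the concentric copy of $\Delta^m$ of half the size, and keep $(T,\alpha)$ on $\partial\Delta^m$. The collar between them consists of the convex prisms joining each $\tau\in T$ to its copy. In order of increasing dimension, triangulate each prism as a cone over its boundary from an interior point, and give the new simplices the value $\alpha(\tau)$. By \eqref{eq_pattern}, the result is a pattern.
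\end{proof}

\begin{lem}\label{lem_key}
Suppose that $Y\subset\R^n$ has an $(N,M)$-cover and is linearly $k$-connected with constant $C$ up to scale $s$. Then $Y$ is Lipschitz $k$-connected with a constant $C'=C'(k,N,M,C)$ up to scale $s/C'$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_simplices} it suffices to construct a system of simplices. All constants below depend only on $k,N,M,C$. By induction on $m\le k+1$, we assign to each tuple $(y_0,\dots,y_m)$ of diameter $D\le s/K_m$ a $K_mD$-Lipschitz map $\sigma_{y_0\dots y_m}$ and a pattern carrying it. Both will be compatible with taking faces. The triangulation of the pattern will belong to a finite list $\mathcal T_m$ depending only on $m$ and $N$. For $m=0$ take $K_0=1$ and the pattern with value $A(y_0)$.

Let $m\ge1$. The data for the faces give an $O(D)$-Lipschitz map $f:\partial\Delta^m\to Y$ and a pattern $(T,\alpha)$ carrying it. There are finitely many possibilities for $T$. If $K_m\ge K_{m-1}$ is large enough, then $\diam f\le s$. So $f$ has a continuous extension into $Y\cap B$, where $B$ is a closed ball about $y_0$ of radius $O(D)$. Let $\mathcal B$ be the set of members of the cover which meet $B$, ordered by inclusion. By Lemma \ref{lem_pattern}, $(T,\alpha)$ extends to a pattern on $\Delta^m$ with values in $\mathcal B$.

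The notion of such an extension involves only the triple $(T,\mathcal B,\alpha)$, where $\mathcal B$ is regarded as an abstract ordered set with at most $N$ elements. Up to isomorphism of the ordered set, there are finitely many triples. For each triple which has an extension, fix one once and for all. Their triangulations form the list $\mathcal T_m$. Let $(\tilde T,\tilde\alpha)$ be the extension fixed for our triple.

Set $\sigma:=f$ on $\partial\Delta^m$, and send each interior vertex $v$ of $\tilde T$ to a point of $\tilde\alpha(v)\cap B$. Extend $\sigma$ over the remaining simplices $\tau$ in order of increasing dimension. At each step $\sigma(\partial\tau)\subset\tilde\alpha(\tau)$, so we can use the Lipschitz $k$-connectedness of $\tilde\alpha(\tau)$. All vertices are sent into $B$, and $\tilde T$ belongs to a finite list. Hence $\sigma$ is $O(D)$-Lipschitz on each simplex, and so on $\Delta^m$. It is carried by $(\tilde T,\tilde\alpha)$, which completes the induction.
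\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemma \ref{lem_simplices} gives (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv). Lemma \ref{lem_linear} gives (ii)$\Leftrightarrow$(iv). Lemmas \ref{lem_cover}(b) and \ref{lem_key} give (iv)$\Rightarrow$(iii).

Finally, assume (ii). Applying both parts of Lemma \ref{lem_linear} to the Euclidean norm, we see that $X\cap\B^n_r$ is linearly $k$-connected for small $r$. By Lemmas \ref{lem_cover}(a) and \ref{lem_key}, it is Lipschitz $k$-connected. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_retract}]
A $C$-Lipschitz retract of its $s$-neighbourhood is Lipschitz $k$-connected with constant $C$ up to scale $s$, for every $k$: extend by Kirszbraun's theorem and then retract.

Conversely, let $Y$ be closed and Lipschitz $(n-1)$-connected up to scale $s$. Repeat the construction of Lemma \ref{lem_simplices}(b), with $\R^n\setminus Y$ and $Y$ in place of the interior and the boundary of $Q^m$, and with $f$ the identity. We obtain a retraction $F$ of a neighbourhood of $Y$ of radius $\sim s$. It is uniformly Lipschitz on the simplices and satisfies $\|F(x)-x\|\lesssim\dist(x,Y)$. The first property controls pairs with $\|x-x'\|<\dist(x,Y)/2$, and the second controls the other pairs. So $F$ is uniformly Lipschitz on the neighbourhood of half the radius.

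Now apply Theorem \ref{thm_main} with $k=n-1$. Its proof shows that the neighbourhood in (i) can be taken to be a closed ball.
\end{proof}

\begin{rem}\label{rem_main}
(1) The maps $\Psi_r$ show that the components of $L_{\rho,r}(X)$ are the sets $L_{\rho,r}(X_i)$. By Lemma \ref{lem_cover}(b), they have inner diameter $O(r)$. So for $k=0$, condition (iii) says precisely that these components are uniformly LNE and at mutual distance $\gtrsim r$. We recover Theorem \ref{thm_N}, now for all admissible $\rho$.

(2) Let $k\ge1$ and $X=\{(t,y)\in\R_{\ge0}\times\R^{k+1}:\|y\|=t^2\}$. Its links are round $k$-spheres of radius $\sim r^2$. By Theorem \ref{thm_main}, $(X,0)$ is Lipschitz $(k-1)$-connected but not Lipschitz $k$-connected.

(3) Without definability, growth along rays cannot be replaced by the condition $\rho\sim\|x\|$. On a half-line, take a Lipschitz $\rho\sim\|x\|$ with finite level sets and with strict local maxima accumulating at $0$. Then (iii) fails for $k=0$.
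\end{rem}

\section{Proof of the converse}

In this section we prove Theorem \ref{thm_converse}. We first find a curve along which the level sets of $\rho$ become tangent to the radial direction. Each of the two surfaces then consists of two sheets attached along this curve.

Let $\Omega$ be a dense open definable set on which $\rho$ is $C^1$. If $\gamma$ is a definable curve in $\Omega$ with $\|\gamma(t)\|=t$, then $(\rho\circ\gamma)'>0$ for small $t$. Hence $\nabla\rho\ne0$ on $\Omega$ near $0$. By \eqref{eq_arc}, the function $\nu(x):=\langle\nabla\rho(x),\hat x\rangle/\|\nabla\rho(x)\|$ has a non-negative limit along every such curve.

\begin{lem}
Under the hypothesis of Theorem \ref{thm_converse}, this limit is $0$ for some $\gamma$.
\end{lem}

\begin{proof}
Otherwise, by Curve Selection, $\nu\ge a>0$ on $\Omega$ near $0$. Choose $\beta>0$ so small that, whenever $\|y-2x\|\le\beta\|x\|$, the unit direction of the segment $[x,y]$ is within $a$ of $\hat z$ for all $z\in[x,y]$. A generic segment has only finitely many points outside $\Omega$. So $\rho(y)\ge\rho(x)$ for generic such pairs near $0$, and by continuity for all of them. Iterating $l\ge2\pi/\beta$ times, we get $\rho(y)\ge\rho(x)$ whenever $\|y\|=2^l\|x\|$ is small.

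Fix a unit vector $e$. The function $g(t):=\rho(te)$ is a definable homeomorphism germ, with $g'>0$ for small $t>0$. We have shown that $\tilde\rho:=g^{-1}\circ\rho$ satisfies $2^{-l}\|x\|\le\tilde\rho(x)\le2^l\|x\|$.

If $\|\nabla\tilde\rho\|$ tended to infinity along a curve $\gamma$ as above, then \eqref{eq_arc} would give $(\tilde\rho\circ\gamma)'\ge(a-o(1))\|\nabla\tilde\rho\|\to\infty$. This contradicts $\tilde\rho(\gamma(t))\le2^lt$. So $\nabla\tilde\rho$ is bounded on $\Omega$ near $0$. Using generic segments again, we see that $\tilde\rho$ is Lipschitz. Thus it is a radius function, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
The conclusions are not affected by a definable bi-Lipschitz change of coordinates, nor by a relabelling of the level sets. Use coordinates $(z,y)\in\R\times\R^{n-1}$. After a rotation, the curve of the lemma is $t\mapsto(t,\varphi(t))$ with $\varphi'\to0$. Straighten it by the map $(z,y)\mapsto(z,y-\varphi(\max\{z,0\}))$, and relabel the level sets so that $\rho(t,0)=t$. Then $\rho$ is $C^1$ near the positive $z$-axis, and the lemma says that
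\[
b(t):=\nabla_y\rho(t,0)\quad\text{satisfies}\quad\|b(t)\|\to\infty\ \text{ as }t\to0 .
\]

(1) Let $e:=\lim b/\|b\|$. Since $n\ge3$, there is a unit vector $e'\in\R^{n-1}$ orthogonal to $e$. Put
\[
X:=\{(z,u(e\pm e')):z,u\ge0\}.
\]
This set is bi-Lipschitz homeomorphic to a half-plane, so $(X,0)$ is Lipschitz $k$-connected for all $k$. Near $(t,0)$, the link $L_{\rho,t}(X)$ consists of two $C^1$ arcs leaving $(t,0)$ with tangent vectors $(-\langle b(t),e\pm e'\rangle,e\pm e')$. The angle $\omega(t)$ between these vectors tends to $0$ with $t$. Every path in the link from one arc to the other passes through $(t,0)$. So there are arbitrarily close pairs of points of the link whose inner distance is at least $1/\omega(t)$ times their Euclidean distance. This proves (1).

(2) Choose a definable unit vector $e'(t)$ orthogonal to $b(t)$, and put $v_\pm:=e'\pm b/\|b\|^2$. Then $\langle b,v_\pm\rangle=\pm1$. The implicit function theorem and Definable Choice give a continuous definable function $w(t)>0$ and a definable $C^1$ function $\zeta(t,y)$, defined for small $t>0$ and $\|y\|<2w(t)$, such that
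\[
\rho(\zeta(t,y),y)=t,\qquad\zeta(t,0)=t,\qquad\nabla_y\zeta(t,0)=-b(t).
\]
Shrink $w$ so that $w(t)\|b(t)\|\le t$ and so that $E_t(y):=\zeta(t,y)+\langle b(t),y\rangle$ is $\frac12$-Lipschitz. For small $t_0$ put
\[
X_\pm:=\{0\}\cup\big\{\big(\zeta(t,uv_\pm(t)),uv_\pm(t)\big):0<t\le t_0,\ 0\le u\le w(t)\big\},\qquad X':=X_+\cup X_- .
\]

The link $L_{\rho,t}(X')$ is the image of the two segments $[0,w(t)]\cdot(\mp1,v_\pm(t))$ under the $2$-bi-Lipschitz map $(z,y)\mapsto(z+E_t(y),y)$. The angle between these segments tends to $\pi/2$. So the links are uniformly bi-Lipschitz homeomorphic to segments.

The compact sets $X_+$ and $X_-$ meet only on the $z$-axis. Fix $t$ and let $u\to0$. The points $p_\pm\in X_\pm$ with parameters $(t\pm u,u)$ satisfy $p_\pm=(t,uv_\pm(t))+o(u)$. Hence
\[
\|p_+-p_-\|=2u/\|b(t)\|+o(u),\qquad d_{X'}(p_+,p_-)\ge2u+o(u).
\]
Since $\|b(t)\|\to\infty$, the germ $(X',0)$ is not LNE.
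\end{proof}

\section{Proof of the cone formula}

As in \cite{MS,N,S}, we move finitely many points of a path. To lose no constant, we use pieces whose LNE constant is close to $1$. We choose the flow only afterwards, so that its deviation from the radial direction is small compared with the reciprocal of the number of pieces. The required decomposition is a version with parameters of a theorem of Kurdyka and Orro \cite{KO}, and we include a proof.

\begin{lem}\label{lem_KO}
Let $Y_a\subset\R^n$ be a definable family of bounded sets and let $\eps>0$. There are finitely many definable families $A^i_a$ such that $Y_a=\bigcup_iA^i_a$ and $\lne(A^i_a)\le1+\eps$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Theorem \ref{thm_KP}, we may assume that $Y_a$ is a standard Lipschitz cell over $B_a$. Fix a small $\delta>0$. Split the family $B_a$ into finitely many families on which the gradients of $\xi_1$ and $\xi_2$ stay within $\delta$ of constant vectors. By induction, split further into sets $B'$ with $\lne(B')<1+\delta^2$. We show that the part of $Y_a$ over $B'$ has LNE constant $1+O(\delta)$.

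Let $(x_0,y_0)$ and $(x_1,y_1)$ be points of this part. If $x_0=x_1$, join them by a segment. Otherwise put $v:=x_1-x_0$, and join $x_0$ to $x_1$ by a path $\gamma:[0,1]\to B'$ of constant speed at most $(1+\delta^2)\|v\|$. Then
\[
\int_0^1\|\gamma'-v\|^2=\int_0^1\|\gamma'\|^2-\|v\|^2\le3\delta^2\|v\|^2 .
\]
So $\gamma'$ and the derivatives $(\xi_j\circ\gamma)'$ are within $e=O(\delta)\|v\|$ of constants in the $L^1$ norm. If $Y_a$ is a graph, the length of the lift of $\gamma$ therefore exceeds the distance between its ends by $O(e)$.

Suppose that $Y_a$ is a band, and let $y(s)$ be the affine function from $y_0$ to $y_1$. Take $\nu>0$ so small that $\xi_2\circ\gamma-\xi_1\circ\gamma\geq2\nu$ and that
\[
h_1:=\xi_1\circ\gamma+\nu-y,\qquad h_2:=y-\xi_2\circ\gamma+\nu
\]
are negative at $0$ and $1$. Put $h_j^+:=\max\{h_j,0\}$. The path $(\gamma,\,y+h_1^+-h_2^+)$ joins the two points inside the band. Since $h_j'$ is within $e$ of a constant, the positive or the negative variation of $h_j$ is at most $e$. The same holds for $h_j^+$, whose two variations are equal because it vanishes at both ends. So the total variation of $h_j^+$ is at most $2e$, and the excess length is again $O(e)$.
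\end{proof}

We need two elementary facts. First, if $A\subset A'\subset\overline A$, then $\lne(A')\le\lne(A)$. To see this, approximate the two end points by rapidly converging sequences in $A$ and concatenate paths.

Second, if a path is covered by $N$ relatively closed sets, there are successive points $x_0,\dots,x_m$ on it, from its start to its end, such that $m\le N$ and any two consecutive points lie in one of the sets. Indeed, from the current time, choose a set which the path visits at arbitrarily near later times, and jump to the last time at which the path is in this set. No set is used twice. We call $x_0,\dots,x_m$ a \emph{chain}.

\begin{proof}[Proof of Theorem \ref{thm_cone}]
We may assume that $X$ is bounded. Fix $\eps\in(0,1/2)$. By Lemma \ref{lem_KO}, applied to the family $L_t$ and to $X$ itself, there are definable covers $X=\bigcup_{i=1}^NA^i=\bigcup_{i=1}^NB^i$ with
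\begin{equation}\label{eq_pieces}
\lne(A^i\cap\Sp^{n-1}_t)\le1+\eps,\qquad\lne(B^i)\le1+\eps .
\end{equation}
Apply Lemma \ref{lem_flow} to $X$, these sets and their closures, with $\eta:=\eps^2/(2N)$. By continuity of $\Phi_t$, the set $A^i\cap\Sp^{n-1}_t$ is dense in $\overline{A^i}\cap\Sp^{n-1}_t$ for $t<r_0$. So we may replace the $A^i$ and the $B^i$ by their closures in $X$ and keep \eqref{eq_pieces} for $t<r_0$. Let $r<r_0/2$.

\emph{Step 1: the lower bound.} Let $\gamma$ be a path in $X$ of length $\ell$ between points $p,q\in L_r$. If $\ell\ge2(1-\eps)r$, then $\ell\ge(1-\eps)c_r(p,q)$. Otherwise every point $x$ of $\gamma$ satisfies $|\|x\|-r|\le\ell/2<(1-\eps)r$, and hence $|\log(\|x\|/r)|\le\ell/(\eps r)$.

Let $\vartheta$ be the length of $\hat\gamma$. Take a chain $x_0,\dots,x_m$ on $\gamma$ for the sets $A^i$. Consecutive points $\Phi_r(x_j)$ lie in a common $A^i\cap\Sp^{n-1}_r$. By \eqref{eq_flow} and \eqref{eq_pieces},
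\[
\frac{d_{L_r}(p,q)}r\le(1+\eps)\Big(\sum_j\|\hat x_j-\hat x_{j-1}\|+\frac{2N\eta\ell}{\eps r}\Big)\le(1+\eps)\Big(\vartheta+\frac{\eps\ell}r\Big).
\]
Consider the plane curve whose polar coordinates are $\|\gamma\|$ and the arc length of $\hat\gamma$. It has length $\ell$. If $\vartheta>\pi$, multiply its angle by $\pi/\vartheta$, which does not increase the length. Comparing with the distance between its ends gives $\ell\ge r\chi(\vartheta)$. The function $\chi$ is non-decreasing, concave and $1$-Lipschitz, and $\chi(0)=0$. Therefore
\[
c_r(p,q)\le(1+\eps)\big(r\chi(\vartheta)+\eps\ell\big)\le(1+\eps)^2\ell .
\]

\emph{Step 2: the upper bound.} We allow different radii. Let $p\in L_r$ and $q\in L_s$ with $0<s\le r$. Put $q':=\Phi_r(q)$ and $\theta:=d_{L_r}(p,q')/r$. We claim that
\begin{equation}\label{eq_upper}
d_X(p,q)\le(1+\eps)^2D(\theta),\qquad\text{where }D(\theta):=\sqrt{(r-s)^2+rs\chi(\theta)^2}.
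\end{equation}
If $\theta=0$, follow the trajectory from $p$ to $q$. If $\theta\ge\pi$, then $D(\theta)=r+s$, and we follow the two trajectories through $0$.

In the remaining case, take a path in $L_r$ from $p$ to $q'$ of length $r\theta'$, with $\theta\le\theta'<\pi$. Take a chain $p_0,\dots,p_m$ on it for the sets $B^i$, and let $r\theta_j$ be the length of the path up to $p_j$. In the plane, the segment between the points with polar coordinates $(r,0)$ and $(s,\theta')$ has length $D(\theta')$. Let $t_j\in(0,r]$ be its radius at the angle $\theta_j$. The angle between $p_{j-1}$ and $p_j$ is at most $\theta_j-\theta_{j-1}$, so
\[
\sum_j\|t_j\hat p_j-t_{j-1}\hat p_{j-1}\|\le D(\theta').
\]
The points $x_j:=\Phi_{t_j}(p_j)$ lead from $p$ to $q$, and consecutive ones lie in a common $B^i$. By \eqref{eq_flow},
\[
\|x_j-t_j\hat p_j\|\le\eta t_j\log(r/t_j)\le\eta(r-t_j)\le\eta D(\theta').
\]
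Hence $d_X(p,q)\le(1+\eps)(1+2N\eta)D(\theta')$. Letting $\theta'\to\theta$ proves \eqref{eq_upper}. Since $\eps$ is arbitrary, the case $s=r$ and Step 1 give \eqref{eq_cone}.

\emph{Step 3: the LNE constant.} By \eqref{eq_cone}, $\limsup\mu(r)\le\lne(X,0)$. Conversely, keep the notation of Step 2. We have $\mu(r)\ge1$, and by \eqref{eq_flow},
\[
\chi(\theta)\le\mu(r)\big(\|\hat p-\hat q\|+\eta\log(r/s)\big).
\]
Using \eqref{eq_polar} and the inequality $\sqrt{rs}\log(r/s)\le r-s$, we get
\[
D(\theta)\le\mu(r)\big(\|p-q\|+\eta(r-s)\big)\le(1+\eps)\mu(r)\|p-q\| .
\]
So $d_X(p,q)\le(1+\eps)^3\mu(r)\|p-q\|$. This also holds for $q=0$, by following the trajectory of $p$. Thus \eqref{eq_lne} is proved.
\end{proof}

\begin{rem}
The number $\lne(X,0)$ is finite exactly when $(X,0)$ is LNE. One direction is clear. For the other, suppose that $\mu(r)\le K$. If $\|p-q\|<2r/K$, then $d_{L_r}(p,q)<\pi r$, and so $d_{L_r}(p,q)\le\frac\pi2K\|p-q\|$. This gives (iii) of Theorem \ref{thm_main} for $k=0$.
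\end{rem}

\section{Application}\label{sec_app}

We now use the cone formula to compare the constants of a germ and of its links. Assume that the link is connected. Let $r\Theta_r$ be the inner diameter of $L_r$, and put $\Theta:=\limsup_{r\to0}\Theta_r$. By Lemma \ref{lem_cover}(b), $r\Theta_r\lesssim\diam L_r$. So $\Theta$ is finite, and $\Theta=0$ if the tangent cone is a half-line. The function $\theta/\chi(\theta)$, with value $1$ at $0$, is continuous and increasing. Therefore \eqref{eq_cone} gives:

\begin{cor}\label{cor_K}
For the Euclidean norm, the infimum of the constants $K\geq1$ in Theorem \ref{thm_S} is $\Theta/\chi(\Theta)$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm_bounds}]
Since $c_r\le d_{L_r}$, formula \eqref{eq_lne} and Corollary \ref{cor_K} give
\[
C\le\Lambda\le\frac{\Theta}{\chi(\Theta)}\,C\le\frac{\max\{\pi,\Theta\}}2\,C .
\]
In particular $\Lambda=C$ if $\Theta=0$.

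Suppose that $C<K<\infty$, and let $r$ be so small that $\mu(r)\le K$. Let $0\le\theta<\Theta_r$. For a suitable $p\in L_r$, the function $d_{L_r}(p,\cdot)$ takes all values in $[0,r\theta]$. So $L_r$ contains more than $\theta/\pi$ points at mutual inner distance at least $\pi r$. For two such points $c_r=2r$, so their Euclidean distance is at least $2r/K$. The open balls of radius $r/K$ about these points are disjoint and lie in the shell $\{|\|x\|-r|<r/K\}$. Comparing volumes, we get
\[
\theta/\pi\le(K+1)^n-(K-1)^n\le n2^nK^{n-1}.
\]
Hence $\Theta\le\pi n2^nC^{n-1}$, which proves the upper bound. The last assertion follows from the example below.
\end{proof}

\begin{example}
Let $n\ge3$ and let $h$ be a large even integer. The grid graph with vertex set $\frac1h\{1,\dots,h\}^{n-1}$ has a Hamiltonian cycle. Delete one edge of this cycle. In each remaining edge, replace the middle third by a zigzag: the graph, in a direction orthogonal to the edge, of a piecewise linear function with slopes $\pm h$ and absolute value at most $1/(10h)$, vanishing at both ends. Call the resulting curve $\Gamma$, and let $X\subset\R^n$ be the cone over $\Gamma\times\{1\}$. Then $C\sim h$ and $\Lambda\sim h^n$, with constants depending only on $n$.
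\end{example}

\begin{proof}
Each modified edge has length at least $1/3$ and LNE constant at most $2h$. Let $u,v$ lie on different modified edges. If they lie on outer thirds with a common vertex, then $d_\Gamma(u,v)\le\sqrt2\|u-v\|$. Otherwise their projections to the original edges are at least $1/(3h)$ apart, so $\|u-v\|\ge1/(10h)$. Thus $\Gamma$ is an embedded arc, and
\[
\min\{1,d_\Gamma(u,v)\}\le10h\|u-v\|\qquad\text{for all }u,v\in\Gamma .
\]
The radial projection of $\Gamma\times\{1\}$ onto $L_1$ is bi-Lipschitz with constants depending only on $n$, and $\chi(\theta)\sim\min\{1,\theta\}$. So \eqref{eq_lne} gives $C\lesssim h$.

The ends of $\Gamma$ are at Euclidean distance $1/h$ and at inner distance at least $(h^{n-1}-1)/3$. Hence $\Lambda\gtrsim h^n$. Together with the inequality $\Lambda\lesssim C^n$ proved above, this gives both estimates.
\end{proof}

\begin{rem}
For $k\ge1$, the Lipschitz constants in Theorem \ref{thm_main} depend on the number of cells used in Lemma \ref{lem_cover}. We do not know whether, for the Euclidean norm, the constant in (iii) can be bounded in terms of $n$, $k$ and the constant in (i) alone.
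\end{rem}

\end{document}
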